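\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{A complete explosion criterion for branching processes\\ with pairwise interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which branching processes with pairwise interactions (BPI-processes) explode. The criterion needs no moment assumption, covers the three cooperative regimes and every natural death rate, and allows annihilation. In the subcritical cooperative regime it reduces to an explicit series, which remains an exact test in the presence of catastrophes. We deduce that a conjecture of Berzunza Ojeda and Pardo is false in general, and that it holds for all offspring distributions if and only if the cooperation rates satisfy an $L\log L$ condition. We also obtain necessary and sufficient conditions for growth without explosion and for coming down from infinity.

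\medskip
\noindent{\sc Key words and phrases}: Branching processes with interactions, explosion, annihilation, catastrophes, Lyapunov functions, coming down from infinity.

\medskip
\noindent MSC 2020 subject classifications: 60J80, 60J27.
\end{abstract}

\section{Introduction and main results}

A classical integral test decides whether a continuous-time Bienaym\'e--Galton--Watson (BGW) process produces infinitely many individuals in finite time; see Harris \cite[Chapter V]{Harris}. The test rests on the branching property, which is lost once individuals interact. Interactions between pairs occur at a rate that is quadratic in the population size, and their effect must be weighed against the tail of the offspring distribution. Such models go back to Kalinkin \cite{Ka}. They include the logistic branching process of Lambert \cite{La}, the collision processes of Chen et al.\ \cite{CPZL,CLCZ}, and the processes with cooperation of Gonz\'alez Casanova et al.\ \cite{GPP} and Berzunza Ojeda and Pardo \cite{BP}.

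Fix $a,c,d\ge0$ and nonnegative sequences $(\pi_i)_{i\ge1}$ and $(b_i)_{i\ge1}$ with finite sums $\rho$ and $b$. The BPI-process $Z=(Z_t,t\ge0)$ is the minimal Markov chain on $\mathbb N_0$ with generator
\begin{align*}
\LL f(n)={}&\sum_{i\ge1}\big(n\pi_i+n(n-1)b_i\big)\big(f(n+i)-f(n)\big)\\
&+\big(dn+cn(n-1)\big)\big(f(n-1)-f(n)\big)+an(n-1)\big(f(n-2)-f(n)\big).
\end{align*}
Here $\pi_i$ and $d$ are the rates of natural births and deaths, while $b_i$, $c$ and $a$ are those of cooperation, competition and annihilation. The model of \cite{BP} is the case $a=0$. We write $\PP_z$ for the law of $Z$ started at $z$, $\zeta_0$ for the extinction time and $\zeta_\infty$ for the explosion time, and we set $Z_t=\infty$ for $t\ge\zeta_\infty$. We call $Z$ {\it explosive} if $\PP_z(\zeta_\infty<\infty)>0$ for every $z\ge1$, and {\it conservative} if this probability vanishes for every $z$. Following \cite{GPP}, the process is {\it subcritical, critical} or {\it supercritical cooperative} according to the sign of
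\[
\varsigma:=-c-2a+\sum_{i\ge1}ib_i\in(-\infty,\infty].
\]

When $\sum i\pi_i<\infty$, the sign of $\varsigma$ decides explosion; see \cite{CLCZ} and \cite[Theorem 1]{GPP}. For general offspring distributions, the closest results are Theorems 1 and 2 and Corollary 1 of \cite{BP}, which assume $a=0$ and $\varsigma\le0$. They give a necessary and sufficient condition when $\varsigma<0$ and $d=0$, and when $b=0$ and $d\le c$. In the other cases, including the critical regime, a gap separates the conditions for explosion from those for non-explosion. Conjecture 1 of \cite{BP} proposes an exact test for the subcritical regime.

In continuous state space, Foucart \cite{Fo} found the exact test for logistic competition. Foucart and Vidmar \cite{FV} gave sufficient conditions for non-explosion under general collisions, and Foucart and Rebotier \cite{FR} recently gave conditions for explosion and for non-explosion under L\'evy--Khintchine competition drifts. There are also general criteria for integer-valued chains \cite{MP,XHW,WZZ}. These ask for a Lyapunov function, restrict the moments of the jumps, or are expressed through the whole rate matrix.

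In this paper we close the gap for all pairwise interactions and settle the conjecture. We assume throughout that
\begin{equation}\label{H}
\rho>0\qquad\text{and}\qquad a+b+c>0.\tag{${\bf H}$}
\end{equation}
This removes only the BGW processes and the case $\rho=0$, in which $\sum i\pi_i$ is finite.

Put $\overline\pi_k=\sum_{i\ge k}\pi_i$ and $\overline b_k=\sum_{i\ge k}b_i$. For $u\in[0,1]$, the branching and interaction mechanisms are
\begin{align*}
\Psi(u)&:=d(1-u)-\psi(u),\qquad\text{where}\quad \psi(u):=\sum_{i\ge1}\pi_i(u-u^{i+1})=(1-u)\sum_{i\ge1}\overline\pi_iu^i,\\
\Sigma(u)&:=a(1-u^2)+c(u-u^2)+\sum_{i\ge1}b_i(u^{i+2}-u^2)=(1-u)\Big(a+(a+c)u-\sum_{i\ge1}\overline b_iu^{i+1}\Big).
\end{align*}
Suppose that $\varsigma\le0$. Then $\sum\overline b_i\le c+2a$, so $a+c>0$ by \eqref{H}, and
\begin{equation}\label{Sig}
0<(1-u)^2\big(a+(2a+c)u\big)\le\Sigma(u)\le(2a+c)(1-u),\qquad u\in(0,1).
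\end{equation}
For a fixed $\theta\in(0,1)$ we may therefore define
\[
J(u):=\exp\Big(\int_\theta^u\frac{\Psi(w)}{\Sigma(w)}\dd w\Big),\qquad m(u):=\frac{J(u)}{\Sigma(u)},\qquad s(u):=\int_\theta^u\frac{\dd w}{J(w)},
\]
and
\[
\cR:=\int_\theta^1m(u)\dd u,\qquad \cE:=\int_\theta^1\frac1{J(u)}\int_u^1m(x)\dd x\dd u,\qquad \cI:=\int_\theta^1\frac1{J(u)}\int_\theta^um(x)\dd x\dd u.
\]
Their finiteness does not depend on $\theta$. Note that $\cE=\int_\theta^1s(u)m(u)\dd u$, and that $\cE<\infty$ implies $\cR<\infty$. When $a=0$, these are the integrals denoted by the same letters in \cite{BP}.

\subsection{Explosion}

Our main result is the following.

\begin{theorem}\label{T1}
A BPI-process with $\varsigma>0$ is explosive. A BPI-process with $\varsigma\le0$ is explosive if $\cE<\infty$ and conservative if $\cE=\infty$. The finiteness of $\cE$ does not depend on $d$.
\end{theorem}

If $\varsigma<0$, then $\Psi(u)/\Sigma(u)=o(1/(1-u))$ as $u\uparrow1$. Hence $s(1)<\infty$, and $\cE$ may be replaced by $\cR$, as observed in \cite{BP} for $a=0$. In the critical regime the two tests differ; see Example \ref{Ex2}.

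The BGW process with mechanism $\Psi$ explodes if and only if
\begin{equation}\label{Dyn}
\int_\theta^1\frac{\dd u}{\psi(u)}<\infty.
\end{equation}
The next corollary compares the two criteria. Its first assertion has a continuous-state counterpart in \cite{FV}.

\begin{corollary}\label{C1}
Let $\varsigma\le0$. If $Z$ is explosive, then \eqref{Dyn} holds. The converse is true when $\liminf_{u\uparrow1}(1-u)\psi(u)/\Sigma(u)>1$. In particular, if $\varsigma=0$ and $\sum i^2b_i<\infty$, then $Z$ is explosive if and only if \eqref{Dyn} holds.
\end{corollary}

\subsection{Catastrophes and the subcritical conjecture}

The model of \cite{GPP} also includes {\it catastrophes}, which are the mergers of a $\Lambda$-coalescent. Let $\Lambda$ be a finite measure on $(0,1]$; an atom at $0$ would only increase $c$. The process with catastrophes has generator $\GG=\LL+\CC$, where
\[
\CC f(n):=\sum_{k=2}^n\binom nk\lambda_{n,k}\big(f(n-k+1)-f(n)\big),\qquad\lambda_{n,k}:=\int_{(0,1]}y^{k-2}(1-y)^{n-k}\Lambda({\rm d}y).
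\]
The quantities $\varsigma$ and $\cE$ keep their meaning. For $n\ge2$ we set
\[
\kappa_n:=\frac1{n(n-1)}\sum_{k=2}^n(k-1)\binom nk\lambda_{n,k},
\]
and, when $\varsigma<0$,
\[
D_n:=|\varsigma|+\sum_{j>n}\overline b_j+\kappa_n,\qquad\cT:=\sum_{n\ge2}\frac1n\exp\Big(-\sum_{k=2}^n\frac{\overline\pi_k}{kD_k}\Big).
\]
One can read $n^2D_n$ as the downward drift at size $n$, once cooperative litters are truncated at $n$. The series $\cT$ has the form of Shepp's covering criterion \cite{Sh}, on a logarithmic scale.

\begin{theorem}\label{T2}
Let $Z$ have generator $\GG$.
\begin{itemize}
\item[(i)] If $\varsigma>0$, then $Z$ is explosive.
\item[(ii)] If $\varsigma<0$, then $Z$ is explosive if $\cT<\infty$ and conservative if $\cT=\infty$.
\item[(iii)] If $\varsigma\le0$, then $Z$ is conservative if $\cE=\infty$. It is explosive if $\cE<\infty$ and $\int y^{-1}\Lambda({\rm d}y)<\infty$.
\end{itemize}
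\end{theorem}

Part (i) answers a question raised after Theorem 1 of \cite{GPP}. One case with catastrophes is not decided here, namely $\varsigma=0$ with $\cE<\infty$ and $\int y^{-1}\Lambda({\rm d}y)=\infty$. It is close to the explosion problem for fragmentation-coalescence processes studied by Foucart and Zhou \cite{FZ}.

\begin{proposition}\label{P1}
In every explosive case of Theorems \ref{T1} and \ref{T2}, there is $\lambda>0$ such that $\sup_{z\ge1}\EE_z[e^{\lambda(\zeta_0\wedge\zeta_\infty)}]<\infty$. Thus $Z$ explodes almost surely on the event of survival, and almost surely if $a=d=0$.
\end{proposition}

Conjecture 1 of \cite{BP} concerns the case $a=0$, $\Lambda=0$ and $\varsigma<0$. It states that $Z$ is explosive if and only if
\[
\widetilde\cR:=\int_\theta^1\frac1{1-u}\exp\Big(\frac1\varsigma\sum_{i\ge1}\frac{\overline\pi_iu^i}i\Big)\dd u<\infty.
\]
The next result gives its exact range of validity.

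\begin{theorem}\label{T3}
Fix $a,c,d,(b_i)$ and $\Lambda$ with $\varsigma<0$.
\begin{itemize}
\item[(i)] If $Z$ is explosive, then $\widetilde\cR<\infty$.
\item[(ii)] The converse holds for every $(\pi_i)$ if and only if
\begin{equation}\label{LL}
\sum_{i\ge1}b_i\,i\log i+\int_{(0,1]}\log(1/y)\,\Lambda({\rm d}y)<\infty.
\end{equation}
\end{itemize}
\end{theorem}

So the conjecture is true when $\sum b_i\,i\log i<\infty$, and in particular for every logistic branching process. For any other cooperation rates it fails for some offspring distribution. Example \ref{Ex1} is an explicit counterexample.

\subsection{Extinction and coming down from infinity}

Let $\sigma_N:=\inf\{t\ge0:Z_t\le N\}$. We say that $Z$ {\it comes down from infinity} if there are $N,t<\infty$ with $\liminf_{z\to\infty}\PP_z(\sigma_N\le t)>0$.

\begin{theorem}\label{T4}
Let $\Lambda=0$ and $\varsigma\le0$.
\begin{itemize}
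\item[(i)] If $\cR=\infty$, there is $N$ such that $\PP_z(\sigma_N<\infty)=1$ for all $z$. If also $d>0$, extinction is almost sure.
\item[(ii)] If $\cR<\infty$ and $z\ge1$, then $\PP_z(\zeta_0=\infty)>0$, and $Z_t\to\infty$ almost surely on this event. If also $a=0$ and $d>0$, then
\begin{equation}\label{ext}
\PP_z(\zeta_0<\infty)=\int_0^1u^zm(u)\dd u\Big/\int_0^1m(u)\dd u.
\end{equation}
\item[(iii)] $Z$ comes down from infinity if and only if $\cR=\infty$ and $\cI<\infty$. In that case $\sup_z\EE_z[\sigma_N]<\infty$ for some $N$.
\end{itemize}
\end{theorem}

Together with Theorem \ref{T1}, this shows that growth to infinity without explosion occurs exactly when $\cR<\infty=\cE$. When $\cE<\infty$, $a=0$ and $d>0$, Proposition \ref{P1} and \eqref{ext} give the probability of explosion.

Parts (i) and (ii) are discrete versions, with annihilation, of the results of \cite{FV} on attracting boundaries; formulae for extinction probabilities also appear in \cite{CLCZ}. Part (i) shows that extinction is almost sure in both cases of \cite[Theorem 3]{BP}, which corrects the second case. Part (iii) turns the sufficient condition of \cite[Theorem 6]{BP} into an equivalence.

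\medskip
Our starting point is the duality of generators used in \cite{GPP,BP}: with $e_u(n):=u^n$,
\begin{equation}\label{dual}
\LL e_u(n)=\Psi(u)\,nu^{n-1}+\Sigma(u)\,n(n-1)u^{n-2}.
\end{equation}
We use it only for $u$ near $1$, and we need no time change, coupling or dual process. This is why natural deaths and annihilation cause no difficulty. Integrating exponentials against the speed measure of the dual operator is an idea of \cite{FV}, where it produces harmonic functions. We weight that measure by the scale function $s$ and obtain a Lyapunov function for explosion. The converse comes from the differential equation for the resolvent, which was used in \cite{La,BP} to study extinction times.

Section \ref{Sex} contains examples and Section \ref{Stools} the Lyapunov functions. Section \ref{Sexpl} proves the results on explosion, Section \ref{Sconj} deals with the conjecture, and Section \ref{Slong} proves Theorem \ref{T4}. Two technical lemmas are proved in the Appendix.

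\section{Examples}\label{Sex}

In this section $\Lambda=0$.

\begin{example}\label{Ex1}\rm
Let $\phi(x)=2/\log\log x$ and $\chi(x)=(1+\phi(x))/\log x$ for $x\ge3$. Both functions decrease to $0$, and $\phi$ is convex. Put
\[
b_i=\phi(i-1)-2\phi(i)+\phi(i+1),\qquad\pi_i=\chi(i)-\chi(i+1),\qquad i\ge4,
\]
and $b_i=\pi_i=0$ for $i\le3$. Take $a=0$, any $d\ge0$, and $c=1+\sum ib_i$, so that $\varsigma=-1$. For $n\ge4$ we have $D_n=1+\phi(n)$ and $\overline\pi_n/D_n=1/\log n$. The terms of $\cT$ are thus of order $1/(n\log n)$, and $Z$ is conservative. On the other hand,
\[
\sum_{k\le n}\overline\pi_k/k=\log\log n+2\log\log\log n+O(1),
\]
so $\widetilde\cR<\infty$ by \eqref{Rtilde} below. This contradicts the conjecture.
\end{example}

\begin{example}\label{Ex2}\rm
Let $(\pi_i)$ be nonincreasing, $b_i=\pi_i-\pi_{i+1}$, $c=\rho$ and $a=d=0$. Then $\varsigma=0$ and $\Sigma(u)=(1-u)\psi(u)$, so that $J(u)=(1-u)/(1-\theta)$ and
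\[
\cR=\frac1{1-\theta}\int_\theta^1\frac{\dd u}{\psi(u)},\qquad\cE=\int_\theta^1\log\Big(\frac{1-\theta}{1-u}\Big)\frac{\dd u}{\psi(u)}.
\]
Suppose that $\pi_i\sim i^{-2}(\log i)^{p-1}$ with $p>0$. Then $\psi(u)$ is of order $(1-u)|\log(1-u)|^p$ near $1$. Hence $Z$ is recurrent for $p\le1$ and explodes almost surely for $p>2$. For $1<p\le2$ it tends to infinity without exploding, although the underlying BGW process explodes. Theorem 2 of \cite{BP} does not decide this last range.
\end{example}

\section{Lyapunov functions}\label{Stools}

Let $\tau_M:=\inf\{t\ge0:Z_t>M\}$. Then $\tau_M\uparrow\zeta_\infty$ as $M\to\infty$, and $\tau_M\wedge\zeta_0<\infty$ almost surely because $\rho>0$. Call $f:\mathbb N_0\to[0,\infty)$ {\it admissible} if the series defining $\GG f(n)$ converges absolutely for each $n$. Bounded functions are admissible. For admissible $f$ and $T=t\wedge\sigma_N\wedge\tau_M$, Dynkin's formula reads
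\begin{equation}\label{Dynkin}
\EE_z[f(Z_T)]=f(z)+\EE_z\Big[\int_0^T\GG f(Z_r)\dd r\Big].
\end{equation}
The following lemma is a form of well-known criteria \cite{MT,MP}.

\begin{lemma}\label{Lyap}
Let $f$ be admissible, with $\GG f(n)\le0$ for $n>N$.
\begin{itemize}
\item[(i)] If $f(n)\to\infty$, then $Z$ is conservative.
\item[(ii)] If $f>0$ and $f(n)\to0$, then $\PP_z(\sigma_N<\infty)\le f(z)/\min_{n\le N}f(n)$.
\item[(iii)] If, in addition to the hypotheses of (ii), $\GG f(n)\le-\delta<0$ for $n>N$, then $Z$ is explosive and the conclusion of Proposition \ref{P1} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\GG f\le C$ on $\mathbb N_0$ for some $C\ge0$. Formula \eqref{Dynkin} with $T=t\wedge\zeta_0\wedge\tau_M$ gives $\PP_z(\tau_M\le t)\inf_{n>M}f(n)\le f(z)+Ct$. Let $M\to\infty$.

(ii) Let $t,M\to\infty$ in \eqref{Dynkin}.

(iii) The same limit gives $\EE_z[\sigma_N\wedge\zeta_\infty]\le f(z)/\delta$. Together with (ii), this shows that $\PP_z(\zeta_\infty\le1)\to1$ as $z\to\infty$. Since $\rho>0$, from any $z\ge1$ the chain exceeds any given level before time $1$ with positive probability. Hence $p:=\inf_{z\ge1}\PP_z(\zeta_\infty\le2)>0$. The Markov property then gives $\PP_z(\zeta_0\wedge\zeta_\infty>2k)\le(1-p)^k$ for all $z,k\ge1$.
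\end{proof}

Our Lyapunov functions for $\LL$ all come from one identity.

\begin{lemma}\label{Green}
Let $\varsigma\le0$, let $h=h_0+h_1s$ with $h_0,h_1\in\mathbb R$, and let $0<v_0<v<1$. The function $f(n)=\int_{v_0}^vu^nh(u)m(u)\dd u$ satisfies
\[
\LL f(n)=\Big[nu^{n-1}h(u)J(u)-h_1u^n\Big]_{u=v_0}^{u=v},\qquad n\ge1.
\]
If $|h|m$ is integrable at $1$, the same holds for $v=1$, with $hJ$ read as $0$ at $u=1$.
\end{lemma}

\begin{proof}
By \eqref{dual}, $m(u)\LL e_u(n)$ is the derivative of $u\mapsto nu^{n-1}J(u)$. The formula follows from Fubini's theorem and an integration by parts, since $Jh'=h_1$.

If $|h|m$ is integrable at $1$, then $f$ converges uniformly as $v\uparrow1$, so $\LL f(n)$ converges for each $n$. By \eqref{Sig}, $|h(v)|J(v)\le(2a+c)(1-v)|h(v)|m(v)$. Integrability forces the right-hand side to tend to $0$ along some sequence $v\uparrow1$, and we pass to the limit along it.
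\end{proof}

Taking $v_0=\theta$, $v=1$, and $h=1$ or $h=s$, we obtain for $n\ge1$
\begin{align}
f_\cR(n)&:=\int_\theta^1u^nm(u)\dd u,&\LL f_\cR(n)&=-n\theta^{n-1},&&\text{if }\cR<\infty,\label{fR}\\
f_\cE(n)&:=\int_\theta^1u^ns(u)m(u)\dd u,&\LL f_\cE(n)&=-(1-\theta^n),&&\text{if }\cE<\infty.\label{fE}
\end{align}
Both functions are positive and bounded, and decrease strictly to $0$.

The next lemma collects what we need about catastrophes. It is proved in the Appendix.

\begin{lemma}\label{kappa}
We have $\kappa_n\downarrow0$, $\kappa_{n-1}-\kappa_n=o(1/n)$, and
\begin{equation}\label{second}
\sum_{k=2}^nk(k-1)\binom nk\lambda_{n,k}=n(n-1)\Lambda((0,1]).
\end{equation}
When $\varsigma<0$, condition \eqref{LL} is equivalent to $\sum_n(D_n-|\varsigma|)/n<\infty$.
\end{lemma}

\section{Explosion: proofs of Theorems \ref{T1} and \ref{T2}, Proposition \ref{P1} and Corollary \ref{C1}}\label{Sexpl}

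We first show that the integral condition is necessary.

\begin{lemma}\label{Nec}
Let $\varsigma\le0$ and let $\Lambda$ be arbitrary. If $\PP_z(\zeta_\infty<\infty)>0$ for some $z$, then $\cE<\infty$.
\end{lemma}

\begin{proof}
Set $r_n=\int_0^\infty e^{-t}\PP_z(Z_t=n)\dd t$ and $V(u)=\sum_{n\ge0}r_nu^n$. Then $V(1)=1-2\delta$, where $2\delta=\EE_z[e^{-\zeta_\infty}]>0$.

Let $q_{k,n}$ be the jump rates and $q_n$ the total rate out of $n$. By \eqref{second}, $q_n=O(n^2)$. The minimal chain satisfies the forward equation \cite[Section 2.8]{No}, so
\[
(1+q_n)r_n=\mathbf 1_{\{n=z\}}+\sum_{k\ne n}r_kq_{k,n}.
\]
Multiply by $u^n$, with $u\in(0,1)$, and sum over $n$. All terms are nonnegative and $\sum q_nr_nu^n<\infty$, so we may rearrange. Since $\CC e_u\ge0$, \eqref{dual} gives
\[
V(u)=u^z+\sum_kr_k\,\GG e_u(k)\ge u^z+\Psi(u)V'(u)+\Sigma(u)V''(u).
\]
Choose $\theta$ with $\theta^z\ge1-\delta$. On $[\theta,1)$ we then have $\Psi V'+\Sigma V''\le-\delta$, that is, $(JV')'\le-\delta m$. As $V'\ge0$, integration yields
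\[
J(u)V'(u)\ge\delta\int_u^1m(x)\dd x,\qquad u\in[\theta,1).
\]
Dividing by $J(u)$ and integrating once more, we get $\delta\cE\le V(1)-V(\theta)\le1$.
\end{proof}

By \eqref{fE} and Lemma \ref{Lyap} (iii), the condition is also sufficient when $\Lambda=0$. The next lemma shows that the same function withstands extra deaths.

\begin{lemma}\label{Suf}
Let $\varsigma\le0$, $\cE<\infty$ and $\int y^{-1}\Lambda({\rm d}y)<\infty$. Let $d'\ge0$, and let $\GG'$ be obtained from $\GG$ by changing $d$ to $d'$. If $\theta$ is close enough to $1$, then $\GG'f_\cE(n)\le-1/2$ for all large $n$.
\end{lemma}

\begin{proof}
Recall that $nw^{n-1}(1-w)\le1$ for $w\in[0,1]$. Hence $0\le n(f_\cE(n-1)-f_\cE(n))\le\cE$.

Let $X$ be binomial with parameters $(n,y)$, and put $w=u+y(1-u)$. Then
\[
\EE\big[(u^{n-X+1}-u^n)\mathbf 1_{\{X\ge2\}}\big]\le\EE[u^{n-X}]-u^n=w^n-u^n\le2y.
\]
The last bound is trivial for $y\ge1/2$. For $y<1/2$ it follows from
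\[
w^n-u^n\le nw^{n-1}(w-u)=\frac y{1-y}\,nw^{n-1}(1-w).
\]
Integrating against $y^{-2}\Lambda({\rm d}y)$ gives $\CC e_u(n)\le2\int y^{-1}\Lambda({\rm d}y)$. Therefore, by \eqref{fE},
\[
\GG'f_\cE(n)\le-(1-\theta^n)+\Big(|d'-d|+2\int y^{-1}\Lambda({\rm d}y)\Big)\cE.
\]
The integrand $J(u)^{-1}\int_u^1m$ that defines $\cE$ does not depend on $\theta$. So $\cE\to0$ as $\theta\uparrow1$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i) and (iii)]
Part (iii) follows from Lemma \ref{Nec}, Lemma \ref{Suf} with $d'=d$, and Lemma \ref{Lyap} (iii).

For (i), take $f(n)=(n+1)^{-1/2}$. For each integer $i$ we have $n^{3/2}(f(n+i)-f(n))\to-i/2$. Natural births contribute negatively to $\LL f$, so Fatou's lemma gives
\[
\limsup_{n\to\infty}n^{-1/2}\LL f(n)\le-\varsigma/2<0.
\]
Separating the cases $\ell\le n/2$ and $\ell>n/2$, we see that $f(n-\ell)-f(n)\le2\ell n^{-3/2}+4\ell^2n^{-2}$ for $1\le\ell<n$. By Lemma \ref{kappa},
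\[
\CC f(n)\le2n^{1/2}\kappa_n+4\Lambda((0,1])=o(n^{1/2}).
\]
Thus $\GG f(n)\to-\infty$, and Lemma \ref{Lyap} (iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The criterion is the case $\Lambda=0$ of what we have just proved. Suppose that $\cE$ is finite for one value of $d$. By Lemmas \ref{Suf} and \ref{Lyap} (iii), the process with any death rate $d'$ is explosive. By Lemma \ref{Nec}, $\cE$ is then finite for $d'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Theorem \ref{T1} we may take $d=0$. Then $J$ is decreasing and $m=-J'/\psi$. The function $\psi$ is concave, positive on $(0,1)$ and vanishes at $1$, so it decreases on $[\theta,1]$ if $\theta$ is close to $1$. If $\cE<\infty$, then $\cR<\infty$, which forces $J(1-)=0$ by \eqref{Sig}. Hence $\int_u^1m\ge J(u)/\psi(u)$ for $u\ge\theta$, and \eqref{Dyn} follows.

Conversely, suppose that $r(x):=(1-x)\psi(x)/\Sigma(x)\ge p>1$ on $[\theta,1)$. The ratio $\psi(x)/(1-x)$ is increasing, and $(J(x)/(1-x))'=-(r(x)-1)J(x)/(1-x)^2$. So for $\theta\le u\le x<1$,
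\[
m(x)=\frac{r(x)J(x)}{(1-x)\psi(x)}\le\frac{1-u}{\psi(u)}\,\frac{r(x)J(x)}{(1-x)^2}\le-\frac p{p-1}\,\frac{1-u}{\psi(u)}\Big(\frac{J(x)}{1-x}\Big)'.
\]
Therefore $\int_u^1m\le\frac p{p-1}J(u)/\psi(u)$, and \eqref{Dyn} implies $\cE<\infty$.

Finally, if $\varsigma=0$ and $\sum i^2b_i<\infty$, then $\Sigma(u)=O((1-u)^2)$. Condition \eqref{Dyn} forces $\psi(u)/(1-u)\uparrow\infty$, and so $r(u)\to\infty$.
\end{proof}

We turn to the series test, and assume that $\varsigma<0$. Set
\[
w_n(i):=\min(i/n,n/i)^{1/2},\qquad\varepsilon_n:=n^{-1/2}+\sum_{i\ge1}(\pi_i+\overline b_i)w_n(i).
\]
The weights $\pi_i+\overline b_i$ are summable and $\sum_nw_n(i)/n\le4$ for every $i$. Also, $|\log(\varepsilon_n/\varepsilon_{n-1})|\le\frac12\log\frac n{n-1}$. Hence
\begin{equation}\label{eps}
\varepsilon_n\to0,\qquad\sum_n\varepsilon_n/n<\infty,\qquad\varepsilon_n-\varepsilon_{n-1}=o(1/n).
\end{equation}
The following estimate is proved in the Appendix.

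\begin{lemma}\label{Est}
There is $K>0$, depending only on the parameters of $Z$, with the following property. Let $(g_n)_{n\ge1}$ be positive, with $\sum_k\overline\pi_kg_k/k<\infty$ and
\begin{equation}\label{slow}
(n/k)^{1/2}\le g_k/g_n\le(k/n)^{1/2},\qquad k\ge n\ge1.
\end{equation}
Then $f(n)=\sum_{k=1}^ng_k/k$ is admissible, and for $n\ge2$,
\[
\Big|\frac{\GG f(n)}n-\sum_{k>n}\frac{\overline\pi_kg_k}k+D_ng_n\Big|\le K\varepsilon_ng_n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
Let $\eta\in\{-K,2K\}$ and $D_n^\eta=D_n+\eta\varepsilon_n$. The sequence $(\overline b_n)$ is nonincreasing and summable, so $\overline b_n=o(1/n)$. By Lemma \ref{kappa} and \eqref{eps}, $D_n^\eta\to|\varsigma|$ and $D_n^\eta-D_{n-1}^\eta=o(1/n)$. For a large integer $N$, define
\[
G_n=\prod_{k=N+1}^n\Big(1+\frac{\overline\pi_k}{kD_k^\eta}\Big)^{-1},\qquad g_n=\frac{G_n}{D_n^\eta},\qquad n\ge N,
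\]
and $g_n=g_N$ for $n<N$. For $n>N$, the ratio $g_n/g_{n-1}$ does not depend on $N$, and it equals $1+o(1/n)$ because $\overline\pi_n\to0$. So \eqref{slow} holds if $N$ is large enough.

For $k>N$ we have $\overline\pi_kg_k/k=G_{k-1}-G_k$. With $G_\infty=\lim G_n$, it follows that
\[
\sum_{k>n}\frac{\overline\pi_kg_k}k=D_n^\eta g_n-G_\infty,\qquad n\ge N.
\]
Lemma \ref{Est} now shows that $f(n)=\sum_{k\le n}g_k/k$ satisfies
\begin{equation}\label{two}
(\eta-K)\varepsilon_ng_n-G_\infty\le\frac{\GG f(n)}n\le(\eta+K)\varepsilon_ng_n-G_\infty,\qquad n\ge N.
\end{equation}
Moreover, \eqref{eps} gives $\log G_n=-\sum_{k=2}^n\overline\pi_k/(kD_k)+O(1)$. Hence $f$ is bounded if and only if $\cT<\infty$.

If $\cT=\infty$, take $\eta=-K$. Then $f(n)\to\infty$ and $\GG f(n)\le0$ for $n\ge N$, so $Z$ is conservative by Lemma \ref{Lyap} (i).

If $\cT<\infty$, take $\eta=2K$. Then $G_\infty=0$, and \eqref{two} and \eqref{slow} give $\GG f(n)\ge Kn^{1/2}g_n\ge Kg_1$ for $n\ge N$. Lemma \ref{Lyap} (iii) applies to $f(\infty)-f$, so $Z$ is explosive.
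\end{proof}

In every case, explosion was obtained from Lemma \ref{Lyap} (iii). This proves Proposition \ref{P1}, since $0$ cannot be reached when $a=d=0$.

\section{The conjecture: proof of Theorem \ref{T3}}\label{Sconj}

Put
\[
A_n=\sum_{k=2}^n\frac{\overline\pi_k}{k|\varsigma|},\qquad B_n=\sum_{k=2}^n\frac{\overline\pi_k}{kD_k},
\]
so that $A_1=B_1=0$ and $\cT=\sum_{n\ge2}e^{-B_n}/n$. For $1-1/n\le u\le1-1/(n+1)$,
\[
\Big|\sum_{i\ge1}\frac{\overline\pi_iu^i}i-\sum_{i\le n}\frac{\overline\pi_i}i\Big|\le\rho\,n(1-u)+\frac\rho{(n+1)(1-u)}\le2\rho.
\]
The integral of $1/(1-u)$ over this interval is $\log(1+1/n)$. Therefore
\begin{equation}\label{Rtilde}
\widetilde\cR<\infty\quad\Longleftrightarrow\quad\sum_{n\ge2}e^{-A_n}/n<\infty.
\end{equation}
We also have
\begin{equation}\label{gap}
A_n-B_n=\sum_{k=2}^n\frac{\overline\pi_k}{|\varsigma|D_k}\,\frac{D_k-|\varsigma|}k\ge0.
\end{equation}
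Part (i) follows from \eqref{Rtilde}, \eqref{gap} and Theorem \ref{T2} (ii). If \eqref{LL} holds, then $A_n-B_n$ is bounded by Lemma \ref{kappa}, and the converse follows as well.

Suppose now that \eqref{LL} fails. We construct $(\overline\pi_k)$ to be constant on blocks $(n_{j-1},n_j]$, starting from $n_0=1$. Once the first $j-1$ blocks are defined, set
\[
\alpha_j=j^2\exp(-A_{n_{j-1}}),\qquad\overline\pi_k=|\varsigma|\alpha_j\quad\text{for }n_{j-1}<k\le n_j,
\]
where $n_j$ is still to be chosen. As $n_j\to\infty$, both $A_{n_j}$ and $B_{n_j}$ tend to infinity. So does their difference, by \eqref{gap} and Lemma \ref{kappa}. We can therefore choose $n_j$ such that
\[
\alpha_{j+1}\le\alpha_j/2,\qquad B_{n_j}\ge B_{n_{j-1}}+\log2,\qquad A_{n_j}-B_{n_j}\ge2\log(j+1).
\]
With $\overline\pi_1=|\varsigma|$, the sequence $(\overline\pi_k)$ decreases to $0$. It thus defines rates $\pi_k=\overline\pi_k-\overline\pi_{k+1}$ with $\rho=|\varsigma|$.

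For $n$ in the $j$th block, $A_n-A_{n-1}=\alpha_j/n$ and $B_n-B_{n-1}\le\alpha_j/n\le1$. Since $x\le e^x-1\le2x$ on $[0,1]$,
\[
\frac{\alpha_j}ne^{-A_n}\le e^{-A_{n-1}}-e^{-A_n},\qquad\frac{2\alpha_j}ne^{-B_n}\ge e^{-B_{n-1}}-e^{-B_n}.
\]
Summing over the block gives
\[
\sum_{n_{j-1}<n\le n_j}\frac{e^{-A_n}}n\le\frac1{j^2},\qquad\sum_{n_{j-1}<n\le n_j}\frac{e^{-B_n}}n\ge\frac{\exp(A_{n_{j-1}}-B_{n_{j-1}})}{4j^2}\ge\frac14.
\]
Hence $\widetilde\cR<\infty$ and $\cT=\infty$. By Theorem \ref{T2} (ii), this process is conservative. \qed

\section{Extinction and coming down from infinity: proof of Theorem \ref{T4}}\label{Slong}

Here $\GG=\LL$. Since $\Sigma(\theta)>0$, \eqref{dual} provides $N_0$ such that
\begin{equation}\label{N0}
\LL e_\theta(n)\ge n\theta^{n-1},\qquad n>N_0.
\end{equation}

\begin{proof}[Proof of (i)]
For $v\in(\theta,1)$, let $f_v(n)=\theta^n+\int_\theta^vu^nm(u)\dd u$. This function decreases to $0$. By Lemma \ref{Green} and \eqref{N0}, $\LL f_v(n)\ge0$ for $n>N_0$. Letting $t\to\infty$ and then $M\to\infty$ in \eqref{Dynkin}, we get
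\[
\PP_z(\sigma_{N_0}<\infty)\ge f_v(z)/f_v(0).
\]
Since $m$ is locally integrable on $[\theta,1)$ and $\cR=\infty$, this ratio tends to $1$ as $v\uparrow1$. If $d>0$, the state $0$ can be reached from each state of $\{1,\dots,N_0\}$, and almost sure extinction follows from the strong Markov property.
\end{proof}

\begin{proof}[Proof of (ii)]
By \eqref{fR} and Lemma \ref{Lyap} (ii), $\PP_z(\zeta_0<\infty)\le f_\cR(z)/f_\cR(0)<1$. By \eqref{fR} and \eqref{Dynkin}, the expected time spent at each $n\ge1$ is finite. So each such state is visited finitely often, and $Z_t\to\infty$ on $\{\zeta_0=\infty\}$.

Suppose that $a=0$ and $d>0$. As $u\downarrow0$, $\Psi(u)/\Sigma(u)=d/(cu)+O(1)$. Thus $J(u)$ is of order $u^{d/c}$, and $m$ is integrable at $0$. Letting $v_0\downarrow0$ in Lemma \ref{Green}, we see that $f(n)=\int_0^1u^nm(u)\dd u$ satisfies $\LL f=0$. As $f$ is bounded and tends to $0$, \eqref{Dynkin} gives $f(z)=f(0)\PP_z(\zeta_0<\infty)$.
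\end{proof}

\begin{proof}[Proof of (iii)]
For $v\in(\theta,1)$, let $k_v(n)=\int_\theta^vu^n(s(v)-s(u))m(u)\dd u$. By Tonelli's theorem, $k_v(0)\uparrow\cI$ as $v\uparrow1$. By Lemma \ref{Green},
\begin{equation}\label{kv}
\LL k_v(n)=v^n-\theta^n-s(v)\,n\theta^{n-1},\qquad n\ge1.
\end{equation}

Suppose that $\cR=\infty$ and $\cI<\infty$. Then $s(1)<\infty$, and $Z$ is conservative by Theorem \ref{T1}. The function $f=k_v+(1+s(1))e_\theta$ is bounded by $C=\cI+1+s(1)$. By \eqref{N0} and \eqref{kv}, $\LL f(n)\ge v^n$ for $n>N_0$. Hence \eqref{Dynkin} gives $\EE_z[\int_0^{\sigma_{N_0}}v^{Z_t}\dd t]\le C$. Letting $v\uparrow1$, we obtain $\sup_z\EE_z[\sigma_{N_0}]\le C$, and $Z$ comes down from infinity.

Conversely, suppose that $Z$ comes down from infinity. If $\cR$ were finite, \eqref{fR} and Lemma \ref{Lyap} (ii) would give $\PP_z(\sigma_N<\infty)\to0$ as $z\to\infty$, for every $N$. So $\cR=\infty$ and $Z$ is conservative. Enlarging $N$, we may assume that $\inf_z\PP_z(\sigma_N\le t)>0$. The Markov property then gives $C':=\sup_z\EE_z[\sigma_N]<\infty$. Since $k_v$ is decreasing and $\LL k_v\le1$, \eqref{Dynkin} yields
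\[
\theta^Nk_v(0)\le k_v(N)\le k_v(z)+C'.
\]
Letting $z\to\infty$ and then $v\uparrow1$, we conclude that $\theta^N\cI\le C'$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kappa}]
Let $X$ be binomial with parameters $(n,y)$. Then $\EE[X(X-1)]=n(n-1)y^2$, which gives \eqref{second}. Also $\EE[(X-1)^+]=ny-1+(1-y)^n$, so Taylor's formula gives
\[
\kappa_n=\int_{(0,1]}\int_0^1(1-t)(1-ty)^{n-2}\dd t\,\Lambda({\rm d}y).
\]
Hence $\kappa_n\downarrow0$. For $x\in(0,1]$ and $n\ge3$, the quantity $(n-2)x(1-x)^{n-3}$ is at most $1$ and tends to $0$. Dominated convergence then gives $\kappa_{n-1}-\kappa_n=o(1/n)$.

The sum $\sum_{n\ge2}(1-x)^{n-2}/n$ is comparable to $1+\log(1/x)$, uniformly on $(0,1]$. So $\sum\kappa_n/n$ converges if and only if $\int\log(1/y)\Lambda({\rm d}y)$ does. Finally, by Tonelli's theorem, the series $\sum_nn^{-1}\sum_{j>n}\overline b_j$, $\sum_j\overline b_j\log j$ and $\sum_ib_i\,i\log i$ converge or diverge together.
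\end{proof}

\begin{proof}[Proof of Lemma \ref{Est}]
Put $\gamma_n=g_n/n=f(n)-f(n-1)$. By \eqref{slow},
\[
(n/k)^{3/2}\le\gamma_k/\gamma_n\le(n/k)^{1/2},\qquad k\ge n,
\]
so $\gamma$ is decreasing. We estimate each contribution to $\GG f(n)/n$. All implied constants depend only on the parameters of $Z$, and the estimates also show that $f$ is admissible.

{\it Natural births} contribute $\sum_{j\ge1}\overline\pi_j\gamma_{n+j}$. This exceeds $\sum_{k>n}\overline\pi_k\gamma_k$ by
\[
\sum_{j\ge1}(\overline\pi_j-\overline\pi_{n+j})\gamma_{n+j}=\sum_{i\ge1}\pi_i\sum_{(i-n)^+<j\le i}\gamma_{n+j}.
\]
The inner sum has $i\wedge n$ terms, each at most $\gamma_{i\vee n}$, so it is at most $g_nw_n(i)$. The excess is therefore at most $\varepsilon_ng_n$.

{\it Cooperation} contributes $(n-1)\sum_{j\ge1}\overline b_j\gamma_{n+j}$. For $j\le n$ we have $0\le1-\gamma_{n+j}/\gamma_n\le3j/(2n)\le\frac32w_n(j)$. For $j>n$ we have $\gamma_{n+j}/\gamma_n\le w_n(j)$. The contribution is thus $g_n\sum_{j\le n}\overline b_j+O(\varepsilon_ng_n)$.

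{\it Natural deaths, competition and annihilation} contribute
\[
-(d+c(n-1))\gamma_n-a(n-1)(\gamma_n+\gamma_{n-1})=-(c+2a)g_n+O(g_n/n).
\]

For {\it catastrophes}, we claim that for $1\le\ell<n$,
\[
0\le f(n)-f(n-\ell)-\ell\gamma_n=\sum_{j=0}^{\ell-1}(\gamma_{n-j}-\gamma_n)=O(\gamma_n\ell^2n^{-1/2}).
\]
If $\ell\le n/2$, each term is $O(\gamma_n\ell/n)$. If $\ell>n/2$, the sum is at most $\gamma_n\sum_{k\ge1}(n/k)^{3/2}\le12\gamma_n\ell^2n^{-1/2}$. This proves the claim. Taking $\ell=k-1$ and using \eqref{second}, we get
\[
\CC f(n)/n=-\kappa_ng_n+O(g_nn^{-1/2}).
\]

Since $D_n=c+2a-\sum_{j\le n}\overline b_j+\kappa_n$ and $\varepsilon_n\ge n^{-1/2}$, adding the four contributions proves the lemma.
\end{proof}

\end{document}
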